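\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,float}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Write}{\mathsf{Write}}
\newcommand{\Sparse}{\mathsf{Sparse}}
\newcommand{\Dense}{\mathsf{Dense}}
\newcommand{\Halt}{\mathsf{Halt}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Hitting Sets with Optimal Error Dependence for Read-Once Branching Programs in Any Order via Steered Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study hitting set generators (HSGs) for read-once branching programs (ROBPs) whose variable order is unknown and may depend on the input. Let $n$ be the number of variables and $S\ge n$ the size of the program.

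For every constant $\eta>0$, we give an explicit $\eps$-HSG with seed length
$$(1+\eta)\log\frac1\eps+O\left(\log^{16}S\right).$$
Every $\eps$-HSG needs $\lfloor\log(1/\eps)\rfloor$ bits, so the leading constant is optimal up to $\eta$. Seed lengths in which $\log(1/\eps)$ is a separate summand were known when the generator is told the order \cite{BCG20,HZ20}. For an unknown order, the bound of Forbes and Kelley \cite{FK18} is $O(\log(S/\eps)\log^2n)$, and to our knowledge no additive bound was known even for constant width. As an application, we obtain hitting sets of size $(1/\eps)^{1+\eta}\cdot2^{\polylog n}$ for read-once formulas over the full binary basis.

The seed of our generator steers a walk in the solid cube. Almost every bit of the seed is paid for by a doubling of the acceptance probability.
\end{abstract}

\section{Introduction.}

A test that accepts an $\eps$ fraction of its inputs is satisfied by one of $O(1/\eps)$ random strings with good probability. Can a fixed, explicit list of about the same length do this for every test of low complexity? We consider this question for read-once branching programs, the standard model for algorithms that have little memory and see each random bit once.

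\begin{definition}[Read-once branching program (ROBP)]
An ROBP $f$ on $n$ variables is a directed acyclic graph with one source. Each sink is accepting or rejecting. Each other node is labeled by a variable and has two outgoing edges, labeled $+1$ and $-1$. No directed path contains two nodes with the same variable. An input $a\in\{\pm1\}^n$ selects a path from the source to a sink, and $f(a)=1$ if this sink is accepting; otherwise $f(a)=0$. The size of $f$ is its number of nodes.
\end{definition}

Different paths may read the variables in different orders. A program is \emph{oblivious} if it is layered and each layer reads a single variable; its width is the size of the largest layer. If moreover the $i$-th layer reads the $i$-th variable, then it has the \emph{standard order}.

\begin{definition}[HSG]
A function $H:\{0,1\}^d\to\{\pm1\}^n$ is an $\eps$-HSG for a class of programs if every $f$ in the class with $\Pr_a[f(a)=1]\ge\eps$ accepts some output of $H$. We call $d$ the seed length. The generator is \textbf{explicit} if it runs in time $\poly(n,d)$ and space $O(d)$.
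\end{definition}

A pseudorandom generator (PRG) estimates the acceptance probability by the average of $f$ over its outputs. A weighted PRG (WPRG) may use a signed average. Either one, with error below $\eps$, is an $\eps$-HSG.

\subsection{The dependence on the error.}

For the standard order, Nisan's PRG \cite{Nis92} has seed length $O(\log n\log(S/\eps))$. The factor $\log n$ in front of $\log(1/\eps)$ stood for more than twenty-five years, until Braverman, Cohen, and Garg \cite{BCG20} introduced WPRGs and made the dependence on $\eps$ additive up to lower-order factors. Hoza and Zuckerman \cite{HZ20} gave a simple HSG with seed length $O(\log n\log S+\log(1/\eps))$. After further work \cite{CL20,CDRST21,PV21}, Hoza \cite{Hoz21} reached this bound with a WPRG. All of these constructions cut the input into intervals that the program reads one after another, and then spend a few bits on each interval. They therefore need to know the order.

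Programs with an unknown order were studied by Bogdanov, Papakonstantinou, and Wan \cite{BPW11}, with read-once formulas as the motivating example. A line of work \cite{IMZ19,RSV13,HLV18,CHRT18} led to the PRG of Forbes and Kelley \cite{FK18}, which fools oblivious programs in any order with seed length $O(\log(S/\eps)\log^2n)$. Chen, Lyu, Tal, and Wu \cite{CLTW23} extended its analysis to orders that depend on the input. This generator assigns the variables in about $\log n$ rounds and pays for the full error in each round. As a result, the hitting set it gives has size superpolynomial in $1/\eps$.

It is natural to ask for an analogue of the theorems of \cite{BCG20,HZ20} in this setting, that is, for seed length $O(\log(1/\eps))+\polylog S$. To our knowledge this was open even for hitting sets against oblivious programs of constant width.

\subsection{HSG for ROBPs in any order.}

We answer the question for hitting sets, for all ROBPs and with an optimal leading constant.

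\begin{theorem}\label{thm:main}
Fix a constant $\eta>0$. For all integers $S\ge n\ge2$ and every $\eps\in(0,1)$, there is an explicit $\eps$-HSG for ROBPs of size at most $S$ on $n$ variables, with seed length
$$(1+\eta)\log(1/\eps)+O\left(\log^{16}S\right).$$
The hidden constant depends only on $\eta$.
\end{theorem}

The factor $1+\eta$ cannot be replaced by a constant below $1$. Indeed, if $\eps\ge2^{-n}$, then an $\eps$-HSG must produce every pattern on the first $\lfloor\log(1/\eps)\rfloor$ coordinates. Table~\ref{tab:comparison} compares the known bounds.

\begin{table}[H]
\centering
\begin{tabular}{c|c|c|c}
Seed length&Type&Order&Reference\\
\hline
$O(\log n\log(S/\eps))$&PRG&standard&\cite{Nis92}\\
$\widetilde O(\log n\log S+\log(1/\eps))$&WPRG&standard&\cite{BCG20}\\
$O(\log n\log S+\log(1/\eps))$&HSG&standard&\cite{HZ20}\\
$O(\log n\log S+\log(1/\eps))$&WPRG&standard&\cite{Hoz21}\\
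\hline
$O(\log(S/\eps)\log^2n)$&PRG&any oblivious&\cite{FK18}\\
$\widetilde O(w\log(n/\eps)\log n)$&PRG&any oblivious, width $w$&\cite{FK18}\\
$(1+\eta)\log(1/\eps)+O(\log^{16}S)$&HSG&any&Theorem~\ref{thm:main}\\
\hline
$\lfloor\log(1/\eps)\rfloor$&HSG&standard&lower bound
\end{tabular}
\caption{Seed lengths for ROBPs of size $S$ on $n$ variables.}
\label{tab:comparison}
\end{table}

One consequence is a deterministic black-box search procedure. Suppose we can only evaluate $f$, and it accepts an unknown fraction $p>0$ of its inputs. Trying $\eps=1/2,1/4,\ldots$ finds an accepted input after $(1/p)^{1+\eta}\cdot2^{\polylog S}$ evaluations. For small $p$ this nearly matches random sampling. The theorem also applies to read-once formulas.

\begin{corollary}\label{cor:formula}
For every constant $\eta>0$, there is an explicit $\eps$-HSG with seed length $(1+\eta)\log(1/\eps)+O(\log^{16}n)$ for read-once formulas on $n$ variables with arbitrary gates of fan-in two.
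\end{corollary}

We point out two limitations. The exponent $16$ is not optimized, and our bound improves on \cite{FK18} only when $\log(1/\eps)$ exceeds a fixed power of $\log S$. Also, the argument is one-sided. It does not give a WPRG with the same seed length, and that question remains open.

\subsection{Technical Overview}

Let $K=\ln(1/\eps)$.

\paragraph{Splitting a rare event.}
We use the milestone argument of Hoza and Zuckerman \cite{HZ20}. It replaces $f$ by a conjunction of tests on disjoint sets of variables, each of which accepts with probability at least $1/\poly(S)$. With the standard order, the generator can give each test its own short piece of the seed. With an unknown order it cannot tell which variables belong to which test, and every piece of the seed affects all tests at once.

\paragraph{A walk steered by the seed.}
Our seed is a list of instructions that move a point $x$ from the center of $[-1,1]^n$ to a vertex. The steps have the form used in the polarizing walks of Chattopadhyay, Hatami, Hosseini, and Lovett \cite{CHHL19}. A hitting set needs only one good seed, so we may choose the instructions with full knowledge of $f$. Only their total length matters.

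We track a potential that is essentially $\ln(1/p)$, where $p$ is the probability that all tests accept under the product distribution with mean $x$. It starts at about $K$. Let $g$ be its negative gradient with respect to the next step. There are two cases.

If $\|g\|_2^2\le\sqrt K\polylog S$, then we can freeze a pseudorandom $1/(\sqrt K\polylog S)$ fraction of the coordinates while the potential hardly changes. All steps of this kind together cost $\sqrt K\polylog S$ bits.

Otherwise we can lower the potential. Take a pseudorandom direction $\xi$, scaled so that $\langle g,\xi\rangle$ is close to a Gaussian with a large constant variance $\sigma^2$. With probability about $e^{-\sigma^2/2}$ we have $\langle g,\xi\rangle\ge\sigma^2$. A step in such a direction gains $\sigma^2$ from the linear term and loses $\sigma^2/2$ from the quadratic term. Naming one good direction among $e^{\sigma^2/2}$ candidates costs $\sigma^2/2$ nats, which equals the net gain. This is the balance between index length and likelihood ratio that is familiar from rejection sampling \cite{HJMR10}.

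\paragraph{Many directions from one short seed.}
Sampling the candidates costs $s=O(\log^2S)$ bits, much more than one direction gains. We therefore draw $M=O(s)$ candidates from the same $s$ bits and add up about $s$ good ones. The selected subset depends on the sample, so the nonlinear terms must be small for all subsets simultaneously. Our independence is too low for a union bound over the subsets.

Instead we observe that a polynomial of degree $h$ in the step is a combination of only $M^h$ fixed random variables, whichever subset is selected. The steps are small enough to absorb this factor. For the terms of high degree we use the decomposition of Forbes and Kelley \cite{FK18}, which bounds them pointwise by polynomials of low degree.

\section{Preliminaries.}

\subsection{Some notation.}

We write $\log$ for the logarithm to base $2$, and set $\sgn(0)=1$. For a multilinear polynomial $P$, let $P^{=h}$ be its homogeneous part of degree $h$, let $P^{\le h}$ be the sum of its parts of degree at most $h$, and let $\|P\|$ be the Euclidean norm of its coefficients. For a real random variable $X$, let $\|X\|_{L^2}=(\E X^2)^{1/2}$.

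We identify an ROBP $f$ with its multilinear extension. Thus for $x\in[-1,1]^n$, the number $f(x)$ is the acceptance probability under the product distribution on $\{\pm1\}^n$ with mean $x$. For a node $v$, let $A_v(x)$ be the probability that the computation visits $v$, and let $F_v(x)$ be the acceptance probability when it starts at $v$. The variables of $f$ are those that label its nodes.

For $x,u\in[-1,1]^n$, define $x\star u\in[-1,1]^n$ by
$$(x\star u)_i=x_i+(1-|x_i|)u_i.$$
A coordinate is \emph{frozen} if $|x_i|=1$. A frozen coordinate does not move in this step, and coordinate $i$ becomes frozen if $u_i=\sgn(x_i)$.

\subsection{Bounded independence and Fourier weight.}

The first lemma follows by evaluating a random polynomial over a field $\mathbb F_{2^{q'}}$, where $q\le q'\le3q$ and $q'$ is twice a power of three. Such fields have explicit defining polynomials.

\begin{lemma}[see \cite{Vad12}]\label{lem:indep}
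For $t,q\ge1$, a uniform seed of $3tq$ bits determines $2^q$ uniform strings in $\{0,1\}^q$ that are $t$-wise independent. Each string is computable in time $\poly(t,q)$ and space $O(tq)$.
\end{lemma}

The next lemma combines the Berry--Esseen theorem with the theorem of Diakonikolas, Gopalan, Jaiswal, Servedio, and Viola \cite{DGJSV10} that $O(\alpha^{-2}\log^2(1/\alpha))$-wise independence fools every halfspace with error $\alpha$.

\begin{lemma}\label{lem:gauss}
For every $\alpha>0$ there is a $t$ with the following property. Let $\chi\in\{\pm1\}^n$ have uniform, $t$-wise independent entries, and let $g\ne0$ satisfy $\|g\|_\infty\le\|g\|_2/t$. Then for every real $y$, and a standard Gaussian $\mathcal N$,
$$\left|\Pr\left[\langle g,\chi\rangle\ge y\|g\|_2\right]-\Pr[\mathcal N\ge y]\right|\le\alpha.$$
\end{lemma}

\begin{lemma}\label{lem:level}
Let $L\ge1$, and let $F:\{\pm1\}^n\to[0,1]$ have mean $p\ge e^{-L}$. Then $\|F^{=h}\|\le e\,p\,L^{h/2}$ for every $h$.
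\end{lemma}

\begin{proof}
The $(1+1/L,2)$-hypercontractive inequality \cite[Chapter 9]{OD14} gives
$$\sum_hL^{-h}\|F^{=h}\|^2\le\left(\E F^{1+1/L}\right)^{2L/(L+1)}\le p^{2L/(L+1)}\le e^2p^2.\qedhere$$
\end{proof}

\subsection{Two facts about ROBPs.}

The first fact is the milestone argument of \cite{HZ20}, stated for biased bits. The second is the decomposition of \cite{FK18}, which was extended to input-dependent orders in \cite{CLTW23}. We prove both in the appendices in the form that we need.

\begin{lemma}[Milestones]\label{lem:milestone}
Let $f$ be an ROBP of size at most $S$, and let $p=f(x)\in(0,1)$. Then there are ROBPs $f',f''$ of size at most $S$, a coordinate $i$, and a sign $c$ such that:
\begin{enumerate}
\item The variables of $f'$, the variables of $f''$, and $\{i\}$ are disjoint subsets of the variables of $f$.
\item If $a\in\{\pm1\}^n$ satisfies $f'(a)=f''(a)=1$ and $a_i=c$, then $f(a)=1$.
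\item Both $f'(x)$ and $f''(x)$ are at least $\sqrt p/(2S)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Terms of high degree]\label{lem:high}
Let $f$ be an ROBP and $x\in[-1,1]^n$. Put $\widetilde f(u)=f(x\star u)$ and $\widetilde A_v(u)=A_v(x\star u)$. For every integer $r\ge0$ and every $u\in[-1,1]^n$,
$$\left|\widetilde f(u)-\widetilde f^{\le r}(u)\right|\le\sum_v\left|\widetilde A_v^{=r}(u)\right|.$$
Moreover, $\|\widetilde A_v^{=r}\|\le1$ for every node $v$.
\end{lemma}

\section{HSG for ROBPs in any order.}

In this section we prove Theorem~\ref{thm:main}. We fix $\eta\in(0,1/100]$ and obtain the leading constant $1+16\eta$; rescaling $\eta$ then gives the theorem. Constants hidden in $O(\cdot)$ may depend on $\eta$. We may assume that $\eps\ge2^{-n}$. By increasing $S$, we may also assume that $S$ is sufficiently large in terms of $\eta$.

\subsection{The construction.}

Choose a constant $\sigma\ge1$ with $\ln(100\sigma)\le\eta\sigma^2/2$, and define the constants
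$$\rho=\frac{e^{-\sigma^2/2}}{12\sigma},\qquad\beta=\frac{\rho\eta^2}{200}.$$
The remaining parameters are as follows:
\begin{itemize}
\item $K=\ln(1/\eps)$, \ $\lambda=\lceil\log S\rceil+4$, and $\Kb=\lceil K\rceil+\lambda^{16}$.
\item $k=\lceil10\lambda/\eta\rceil$, \ $s=48k\lambda$, \ $B=50k\lambda$, and $M=\lceil2B/\rho\rceil$.
\item $\delta_0=\beta/\big(3kM^2\sqrt{\Kb}\big)$ and $\Lambda_0=2\sigma^2/\delta_0$.
\item $\delta_1$ is the largest power of two that is at most $\eta^2/(400\Lambda_0)$, and $R=4\lambda/\delta_1$.
\end{itemize}
Then $k=O(\lambda)$, the numbers $s,B,M$ are $O(\lambda^2)$, and
$$1/\delta_1=O\left(\lambda^5\sqrt{\Kb}\right),\qquad R=O\left(\lambda^6\sqrt{\Kb}\right).$$
Since $K\le n\ln2$ and $S$ is large, each of $M$, $\Kb$, and $1/\delta_1$ is at most $S$, and $R\le\Kb$.

By Lemma~\ref{lem:indep}, a uniform $y\in\{0,1\}^s$ determines $8k$-wise independent uniform strings of $2\lambda$ bits, indexed by $(b,i)\in[M]\times[n]$. Let $\chi^{(b)}_i\in\{\pm1\}$ be given by the first bit of string $(b,i)$. Let $\zeta_i=\chi^{(1)}_i$ if the next $\log(1/\delta_1)$ bits of string $(1,i)$ are all zero, and let $\zeta_i=0$ otherwise. Thus $\zeta_i$ takes each of the values $\pm1$ with probability $\delta_1/2$.

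The generator starts at $x=0$ and reads its seed as a list of instructions. Each instruction has a two-bit type, followed by its arguments.
\begin{itemize}
\item $\Write(i,c)$ sets $x_i$ to $c\in\{\pm1\}$. It takes at most $\lambda$ bits.
\item $\Sparse(y)$ replaces $x$ by $x\star\zeta$. It takes $s+2$ bits.
\item $\Dense(y,\tau,Y)$ replaces $x$ by $x\star\big(\tau\sum_{b\in Y}\chi^{(b)}\big)$. Here $\tau\in(0,1/M]$ is a multiple of $2^{-\lambda}$, and $Y\subseteq[M]$ has exactly $B$ elements. The set $Y$ is given by its lexicographic rank, so the instruction takes $s+\lambda+2+\lceil\log\binom MB\rceil$ bits.
\item $\Halt$ stops the generator.
\end{itemize}
A malformed or incomplete instruction also stops it. The output is $(\sgn(x_1),\ldots,\sgn(x_n))$.

The coordinates can be computed one at a time, as exact dyadic rationals. Each $\Dense$ instruction adds at most $\lambda$ bits of precision and is itself longer than $\lambda$ bits; the other instructions add none. So the generator is explicit for every seed length $d\ge\lambda^{16}$.

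\subsection{Configurations and their potential.}

Fix an ROBP $f$ of size at most $S$ with $f(0)\ge\eps$. We must find a short list of instructions whose output is accepted by $f$.

\begin{definition}[Configuration]
A configuration consists of a point $x\in[-1,1]^n$ and ROBPs $f_1,\ldots,f_m$ of size at most $S$, called tests. The tests have disjoint sets of variables, each has $f_j(x)>0$, and every input accepted by all of them is accepted by $f$. We write $z_j=\ln(1/f_j(x))$. The test $f_j$ is \emph{long} if $z_j>3k$, and \emph{short} otherwise.
\end{definition}

The potential of a configuration is
$$\Phi=\sum_{j=1}^m\varphi(z_j),\qquad\text{where}\quad\varphi(z)=(1+\eta)z-\eta k\left(1-e^{-z/k}\right).$$
We have $\varphi(0)=0$, and for $z\ge0$,
\begin{equation}\label{eq:phi}
1\le\varphi'(z)\le1+\eta,\qquad0\le\varphi''(z)\le\eta/k.
\end{equation}
In particular $\Phi\ge0$. The initial configuration has $x=0$ and the single test $f$, so its potential is at most $(1+\eta)K$. The slight convexity of $\varphi$ is there to pay for splitting long tests.

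\begin{lemma}[Splitting]\label{lem:split}
If a configuration has a long test, then one $\Write$ instruction leads to a configuration with two more tests, whose potential is smaller by at least $3\lambda$.
\end{lemma}

\begin{proof}
Let $f_j$ be long, and put $z=z_j$. Apply Lemma~\ref{lem:milestone} to $f_j$ and execute $\Write(i,c)$. Replace $f_j$ by $f'$, $f''$, and the test ``$a_i=c$''. The last test now has probability $1$ and contributes nothing to the potential. No other test depends on coordinate $i$.

Each of $f',f''$ contributes at most $\varphi(z/2+\lambda)\le\varphi(z/2)+(1+\eta)\lambda$. Since $z>3k$,
$$\varphi(z)-2\varphi(z/2)=\eta k\left(1-e^{-z/(2k)}\right)^2\ge0.6\,\eta k\ge6\lambda.$$
The potential therefore drops by at least $6\lambda-2(1+\eta)\lambda\ge3\lambda$.
\end{proof}

\subsection{Linearizing a step.}

In this subsection and the next, we fix a configuration with $m\le\Kb$ tests, all of them short. Define the multilinear polynomials
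$$G_j(u)=\frac{f_j(x\star u)}{f_j(x)}=1+\ell_j(u)+q_j(u),$$
where $\ell_j=G_j^{=1}$ and $q_j$ collects the terms of degree at least two. Put $\omega_j=\varphi'(z_j)\in[1,1+\eta]$, and define $g\in\mathbb R^n$ and $\Lambda$ by
$$\langle g,u\rangle=\sum_j\omega_j\ell_j(u),\qquad\Lambda=\|g\|_2^2.$$
On $\{\pm1\}^n$, the function $G_j$ is nonnegative with mean $1$, so its coefficients have absolute value at most $1$. Different tests have disjoint variables. Hence
\begin{equation}\label{eq:g}
\|g\|_\infty\le1+\eta,\qquad\sum_j\|\ell_j\|^2\le\Lambda\le2n.
\end{equation}
Since $f_j$ is short, Lemma~\ref{lem:level} applied to $u\mapsto f_j(x\star u)$ gives
\begin{equation}\label{eq:level}
\|G_j^{=h}\|\le e\,(3k)^{h/2}\qquad\text{for every }h.
\end{equation}

We call $u\in[-1,1]^n$ \emph{tame} if
\begin{equation}\label{eq:tame}
\max_j|\ell_j(u)|\le\frac\eta2,\qquad\sum_jq_j(u)^2\le\frac{\eta^2}4,\qquad\Big|\sum_j\omega_jq_j(u)\Big|\le\frac12.
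\end{equation}

\begin{lemma}\label{lem:taylor}
If $u$ is tame, then replacing $x$ by $x\star u$ gives a configuration, and the potential decreases by at least
$$\langle g,u\rangle-\frac{1+6\eta}2\sum_j\ell_j(u)^2-1.$$
\end{lemma}

\begin{proof}
Put $t_j=\ell_j(u)+q_j(u)$. Then $|t_j|\le\eta$, so every test keeps a positive probability. The number $z_j$ becomes $z_j-\ln(1+t_j)\ge0$. By \eqref{eq:phi}, the decrease in $\varphi(z_j)$ is at least
$$\omega_j\ln(1+t_j)-\frac\eta{2k}\ln^2(1+t_j)\ \ge\ \omega_jt_j-\frac{1+4\eta}2\,t_j^2.$$
Here we used $\ln(1+t)\ge t-(1+\eta)t^2/2$ and $|\ln(1+t)|\le2|t|$ for $|t|\le\eta$.

Next, $t_j^2\le(1+\eta)\ell_j(u)^2+(1+1/\eta)q_j(u)^2$. Summing over $j$, the total decrease is at least
$$\langle g,u\rangle+\sum_j\omega_jq_j(u)-\frac{1+6\eta}2\sum_j\ell_j(u)^2-\frac1\eta\sum_jq_j(u)^2.$$
The lemma follows from \eqref{eq:tame}.
\end{proof}

We now control the nonlinear terms for all subsets of a family of directions. Random vectors $\xi^{(1)},\ldots,\xi^{(M')}\in\mathbb R^n$, where $M'\le M$, form an \emph{admissible family} if their $M'n$ entries are $8k$-wise independent and each entry has mean zero, variance at most $\delta_0$, and absolute value at most $1/M'$. For $Y\subseteq[M']$ put $\xi^Y=\sum_{b\in Y}\xi^{(b)}\in[-1,1]^n$. For a polynomial $P$, define the random variable
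$$P^*=\max_{Y\subseteq[M']}\left|P(\xi^Y)\right|.$$
Note that $(P+Q)^*\le P^*+Q^*$. Finally, put $\theta=M\sqrt{3k\delta_0}$. Our choice of $\delta_0$ gives
\begin{equation}\label{eq:theta}
\theta\le1/2,\qquad\sqrt m\,\theta^2\le\beta.
\end{equation}

\begin{lemma}\label{lem:sup}
For an admissible family and a homogeneous multilinear polynomial $P$ of degree $h$, where $1\le h\le4k$,
$$\|P^*\|_{L^2}\le\left(\theta/\sqrt{3k}\right)^h\|P\|.$$
\end{lemma}

\begin{proof}
Write $P(u)=\sum_{i_1<\cdots<i_h}c_{i_1\ldots i_h}u_{i_1}\cdots u_{i_h}$. For $\mathbf b=(b_1,\ldots,b_h)\in[M']^h$, let
$$P_{\mathbf b}=\sum_{i_1<\cdots<i_h}c_{i_1\ldots i_h}\,\xi^{(b_1)}_{i_1}\cdots\xi^{(b_h)}_{i_h}.$$
Then $P(\xi^Y)=\sum_{\mathbf b\in Y^h}P_{\mathbf b}$, and so $P^*\le\sum_{\mathbf b\in[M']^h}|P_{\mathbf b}|$.

The product of two different monomials of $P_{\mathbf b}$ involves at most $8k$ entries, and one of them occurs exactly once. These monomials are therefore orthogonal, and $\|P_{\mathbf b}\|_{L^2}\le\delta_0^{h/2}\|P\|$. The triangle inequality gives $\|P^*\|_{L^2}\le(M\sqrt{\delta_0})^h\|P\|$.
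\end{proof}

\begin{lemma}[Nonlinear terms]\label{lem:nonlinear}
For an admissible family, with probability at least $1-400\beta^2/\eta^2$, the last two conditions in \eqref{eq:tame} hold at $u=\xi^Y$ for every $Y$.
\end{lemma}

\begin{proof}
Write $q_j=\sum_{h=2}^{4k}G_j^{=h}+Q_j$, where $Q_j=G_j-G_j^{\le4k}$. We apply Lemma~\ref{lem:high} with $r=4k$, the bound $f_j(x)\ge e^{-3k}$, and Lemma~\ref{lem:sup}. They give
$$\|Q_j^*\|_{L^2}\le e^{3k}S\left(\theta/\sqrt{3k}\right)^{4k}\le Se^{-k}\theta^2\le\theta^2/S.$$
By \eqref{eq:level} and Lemma~\ref{lem:sup}, we have $\|(G_j^{=h})^*\|_{L^2}\le e\,\theta^h$ for $2\le h\le4k$. Summing over $h$ yields $\|q_j^*\|_{L^2}\le7\theta^2$. By \eqref{eq:theta},
$$\E\sum_j(q_j^*)^2\le49\beta^2.$$

For $h\ge1$, the polynomials $G_j^{=h}$ with different $j$ share no monomial. Therefore
$$\Big\|\sum_j\omega_jG_j^{=h}\Big\|\le(1+\eta)\sqrt m\;e\,(3k)^{h/2}.$$
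Using Lemma~\ref{lem:sup} again, and $m\le S$, we obtain
$$\Big\|\Big(\sum_j\omega_jq_j\Big)^*\Big\|_{L^2}\le(1+\eta)\left(2e\sqrt m\,\theta^2+m\theta^2/S\right)\le7\beta.$$
By Markov's inequality, the two conditions fail with total probability at most $196\beta^2/\eta^2+196\beta^2\le400\beta^2/\eta^2$.
\end{proof}

\subsection{Two kinds of steps.}

The \emph{cost} of an instruction is its length in bits multiplied by $\ln2$. When the gradient is large, a dense step lowers the potential by almost its cost.

\begin{lemma}[Dense step]\label{lem:dense}
Put $V=B\sigma^2/2$. If $\Lambda\ge\Lambda_0$, then some $\Dense$ instruction leads to a configuration whose potential is smaller by at least $(1-9\eta)V$. Every $\Dense$ instruction has cost at most $(1+2\eta)V$.
\end{lemma}

\begin{proof}
By \eqref{eq:g}, we have $\sigma/\sqrt\Lambda\ge1/\sqrt{2S}$. Round $\sigma/\sqrt\Lambda$ up to a multiple $\tau$ of $2^{-\lambda}\le1/(16S)$. Since $S$ is large,
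$$\sigma^2\le\tau^2\Lambda\le(1+\eta)\sigma^2.$$
Hence $\tau^2\le\delta_0$, and $\tau\le1/M$ by \eqref{eq:theta}. For uniform $y$, the vectors $\xi^{(b)}=\tau\chi^{(b)}$, $b\in[M]$, thus form an admissible family.

\emph{Many directions are good.} Call $b$ good if $\langle g,\xi^{(b)}\rangle\ge\sigma^2$. For this it suffices that $\langle g,\chi^{(b)}\rangle\ge\sigma\|g\|_2$. The standard Gaussian tail estimate gives
$$\Pr[\mathcal N\ge\sigma]\ge\frac{\sigma}{1+\sigma^2}\cdot\frac{e^{-\sigma^2/2}}{\sqrt{2\pi}}\ge2\rho.$$
Both $8k$ and $\|g\|_2/\|g\|_\infty\ge\sqrt{\Lambda_0}/2$ tend to infinity with $S$. So Lemma~\ref{lem:gauss}, with $\alpha=\rho$, shows that each $b$ is good with probability at least $\rho$. The number of good directions lies in $[0,M]$ and has mean at least $\rho M$. With probability at least $\rho/2$, it is therefore at least $\rho M/2\ge B$.

\emph{The linear parts are small.} Put $L_{jb}=\ell_j(\xi^{(b)})$ and $\nu_j=\E L_{jb}^2=\tau^2\|\ell_j\|^2$. By \eqref{eq:level}, we have $\nu_j\le e^2\theta^2/M^2$. Four-wise independence gives $\E L_{jb}^4\le3\nu_j^2$. Since $\ell_j^*\le\sum_b|L_{jb}|$,
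$$\E\sum_j(\ell_j^*)^4\le\sum_j3M^4\nu_j^2\le3e^4m\theta^4\le164\beta^2.$$
So $\max_j\ell_j^*\le\eta/2$, except with probability at most $2700\beta^2/\eta^4$.

\emph{The directions are nearly orthogonal.} Let $C_{bb'}=\sum_jL_{jb}L_{jb'}$. Its mean is $\sum_j\nu_j\le\tau^2\Lambda$ if $b=b'$, and zero otherwise. The summands depend on disjoint sets of entries, so they are uncorrelated by four-wise independence. Hence the variance of $C_{bb'}$ is at most $3\sum_j\nu_j^2$, and
$$\E\sum_{b,b'}\left|C_{bb'}-\E C_{bb'}\right|\le M^2\Big(3\sum_j\nu_j^2\Big)^{1/2}\le\sqrt3\,e^2\sqrt m\,\theta^2\le13\beta.$$
Except with probability at most $13\beta$, the sum on the left is at most $1$. In that case every $Y$ satisfies
\begin{equation}\label{eq:gram}
\sum_j\ell_j(\xi^Y)^2=\sum_{b,b'\in Y}C_{bb'}\le(1+\eta)\sigma^2|Y|+1.
\end{equation}

\emph{The gain.} These two exceptional events and the one in Lemma~\ref{lem:nonlinear} have total probability at most
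$$2700\beta^2/\eta^4+13\beta+400\beta^2/\eta^2<\rho/2.$$
So there is a $y$ for which at least $B$ directions are good, every $\xi^Y$ is tame, and \eqref{eq:gram} holds. Let $Y$ consist of $B$ good directions. Then $\langle g,\xi^Y\rangle\ge2V$. By Lemma~\ref{lem:taylor}, the instruction $\Dense(y,\tau,Y)$ lowers the potential by at least
$$2V-\frac{1+6\eta}2\big(2(1+\eta)V+1\big)-1\ \ge\ (1-8\eta)V-2.$$
Since $\eta\sigma^2/2\ge1$, we have $\eta V\ge B\ge2$, which proves the first claim.

\emph{The cost.} We have $s+\lambda+3\le B\le\eta V$. Also $eM/B\le3e/\rho\le100\sigma e^{\sigma^2/2}$. The cost is therefore at most
$$\eta V+B\ln(eM/B)\le\eta V+V+B\ln(100\sigma)\le(1+2\eta)V.\qedhere$$
\end{proof}

When the gradient is small, a sparse step freezes many coordinates at little expense.

\begin{lemma}[Sparse step]\label{lem:sparse}
Suppose that $\Lambda<\Lambda_0$ and that $N\ge16/\delta_1$ coordinates are not frozen. Then some $\Sparse$ instruction leads to a configuration with at most $(1-\delta_1/4)N$ unfrozen coordinates, and it increases the potential by at most $2$.
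\end{lemma}

\begin{proof}
Choose $y$ uniformly. The single vector $\zeta$ is an admissible family, because its entries have variance $\delta_1\le\delta_0$. By Lemma~\ref{lem:nonlinear}, it satisfies the last two conditions in \eqref{eq:tame} with probability at least $0.99$.

By \eqref{eq:g}, both $\sum_j\ell_j(\zeta)^2$ and $\langle g,\zeta\rangle^2$ have mean at most $\delta_1\Lambda\le\eta^2/400$. So with probability at least $0.98$, both are at most $\eta^2/4$.

An unfrozen coordinate $i$ becomes frozen if $\zeta_i=\sgn(x_i)$. These $N$ events are pairwise independent and each has probability $\delta_1/2$. The expected number that occur is $\delta_1N/2\ge8$. By Chebyshev's inequality, at least $\delta_1N/4$ of them occur with probability at least $1/2$.

Some $y$ has all of these properties. For this $y$, the vector $\zeta$ is tame, and Lemma~\ref{lem:taylor} bounds the increase in the potential by $\eta/2+\eta^2/4+1\le2$.
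\end{proof}

\subsection{Combining the steps.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start from the initial configuration. While at least $16/\delta_1$ coordinates are unfrozen, append one instruction to the seed according to the following rule.
\begin{enumerate}
\item If some test is long, split it by Lemma~\ref{lem:split}.
\item If all tests are short and $\Lambda\ge\Lambda_0$, take the dense step of Lemma~\ref{lem:dense}.
\item If all tests are short and $\Lambda<\Lambda_0$, take the sparse step of Lemma~\ref{lem:sparse}.
\end{enumerate}

We first check that the assumption $m\le\Kb$ holds throughout. No instruction unfreezes a coordinate. So at any time, the number of sparse steps taken so far is at most $1+(4/\delta_1)\ln n\le R$. Only sparse steps can increase the potential, and the potential is nonnegative. Hence the splits and dense steps taken so far have lowered it by a total of at most
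$$D=(1+\eta)K+2R\le4\Kb.$$
There have thus been at most $D/(3\lambda)$ splits, and $m\le1+2D/(3\lambda)\le\Kb$. The bound $D$ also limits the number of dense steps, so the loop terminates.

When the loop ends, the tests have positive probabilities and disjoint variables. So some $a\in\{\pm1\}^n$ in the support of the product distribution with mean $x$ is accepted by all of them. Then $f(a)=1$, and $a$ agrees with $x$ on the frozen coordinates. Append $\Write(i,a_i)$ for each unfrozen coordinate $i$, and then $\Halt$. On this seed, padded arbitrarily, the generator outputs $a$.

It remains to bound the length. A split costs less than the decrease it causes in the potential. A dense step costs at most $(1+2\eta)/(1-9\eta)\le1+13\eta$ times the decrease it causes. Together they cost at most $(1+13\eta)D$. The sparse steps take at most $R(s+2)$ bits. The final instructions take at most $16\lambda/\delta_1+2=4R+2$ bits. The total cost is therefore at most
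$$(1+15\eta)K+O(Rs)=(1+15\eta)K+O\left(\lambda^8\sqrt{\Kb}\right)\le(1+16\eta)K+O\left(\lambda^{16}\right),$$
where the last step is the AM--GM inequality. This bound does not depend on $f$. Dividing by $\ln2$, we see that the seed length $d=(1+16\eta)\log(1/\eps)+O(\log^{16}S)$ suffices.
\end{proof}

\subsection{Application: read-once formulas.}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
We use the standard simulation of formulas by branching programs; see \cite{BPW11}. At each gate, evaluate the subformula with more leaves first, and store its value while evaluating the other one. A new bit is stored only when we enter a subformula with at most half as many leaves. So at most $\log n+1$ bits are stored at any time, and each variable is read at most once. This gives an oblivious ROBP of size $O(n^2)$, in an order determined by the formula. Now apply Theorem~\ref{thm:main}.
\end{proof}

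\appendix

\section{A proof for Lemma~\ref{lem:milestone}.}

\begin{proof}
Call an edge $(v,v')$ a milestone if $F_v(x)<\sqrt p\le F_{v'}(x)$. The source has value $p<\sqrt p$, and an accepting sink has value $1$. So every accepting path contains a milestone.

Consider an edge $(v,v')$ with label $c$, where $v$ reads variable $i$. Three sets of variables are pairwise disjoint: those read at proper ancestors of $v$, the set $\{i\}$, and those read at $v'$ or its descendants. Otherwise some path through the edge would read a variable twice. Put $\pi=(1+cx_i)/2$. The probability that the computation uses this edge and accepts is then $A_v(x)\,\pi\,F_{v'}(x)$.

There are at most $2S$ edges. By a union bound, some milestone satisfies
$$A_v(x)\,\pi\,F_{v'}(x)\ge\frac p{2S}.$$
For this milestone, $F_{v'}(x)\ge\sqrt p$. Moreover, $\pi F_{v'}(x)\le F_v(x)<\sqrt p$, and so $A_v(x)\ge\sqrt p/(2S)$.

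Let $f''$ be the subprogram rooted at $v'$. Let $f'$ be obtained from $f$ by making $v$ an accepting sink, merging all nodes that cannot reach $v$ into one rejecting sink, and discarding unreachable nodes. Then $f'=A_v$ and $f''=F_{v'}$, and both have size at most $S$. An input with $f'(a)=f''(a)=1$ and $a_i=c$ visits $v$, moves to $v'$, and is accepted.
\end{proof}

\section{A proof for Lemma~\ref{lem:high}.}

\begin{proof}
Let $i(v)$ be the variable read at $v$, and let $v_+$ and $v_-$ be the successors of $v$. To an edge with label $c$ that leaves a node reading variable $i$, assign the factor
$$\frac{1+c\,(x\star u)_i}2=\frac{1+cx_i}2+\frac{c\,(1-|x_i|)}2\,u_i.$$
Then $\widetilde f(u)$ is the sum, over accepting paths, of the product of the factors along the path. The same holds for $\widetilde A_v(u)$, with paths from the source to $v$. Since no path repeats a variable, these expressions are multilinear.

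Expand each product by choosing, at every edge, either the constant term or the term containing $u_i$. The terms of degree greater than $r$ are those in which the second option is chosen at least $r+1$ times. Group them by the node $v$ at which it is chosen for the $(r+1)$-st time. Before $v$ it has been chosen exactly $r$ times, and the choices after $v$ are unrestricted. Therefore
$$\widetilde f(u)-\widetilde f^{\le r}(u)=\sum_{v\text{ not a sink}}\widetilde A_v^{=r}(u)\cdot\left(1-|x_{i(v)}|\right)u_{i(v)}\cdot\frac{F_{v_+}(x\star u)-F_{v_-}(x\star u)}2.$$
For $u\in[-1,1]^n$, the point $x\star u$ lies in the cube, so $F_{v_\pm}(x\star u)\in[0,1]$. The factors that multiply $\widetilde A_v^{=r}(u)$ thus have absolute value at most $1$, which proves the inequality.

Finally, $\widetilde A_v$ takes values in $[0,1]$ on $\{\pm1\}^n$. Parseval's identity gives $\|\widetilde A_v^{=r}\|\le1$.
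\end{proof}

\end{document}
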